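\documentclass[letterpaper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{bm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{Four Edges Explain When Capacities Destabilize Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider symmetric cost-sharing connection games with edge capacities.
Feldman and Geri proved that a network has a strong equilibrium under all costs and feasible capacities exactly when it is a series of parallel paths.
Their proof relies on the forbidden-subnetwork theorem for series-parallel networks, three forbidden networks, and two counterexample games.
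We give a short proof from first principles.
It uses a single game with four edges, and finds these edges in any network outside the class by looking at the node where two paths separate.
We also give a short proof of their tight $H_n$ bound on the strong price of anarchy in extension-parallel networks.
\end{abstract}

\noindent \textbf{Keywords:} cost-sharing games, network design games, strong equilibrium, strong price of anarchy, capacities, network topology

\section{Introduction}
When several parties build a network together, each of them would like the others to help pay for the links it needs.
Cost-sharing connection games \cite{FairCostSharing} model this situation: every agent picks a path from a source to a sink, and the users of an edge split its cost evenly.
Think of firms that lease communication lines between the same two cities.
The firms can coordinate their choices, and a line can carry only so many of them.
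The first feature calls for the notion of a \emph{strong equilibrium} (SE) \cite{Aumann}, a profile that no group can leave to the strict advantage of all its members.
The second calls for edge \emph{capacities} \cite{capacitated}.
Feldman and Geri \cite{FG} studied the two features together, and found that both the existence and the quality of equilibria depend on the shape of the network.

\paragraph{Equilibrium existence.}
Either feature alone is harmless.
Without capacities, sending everyone along a cheapest path gives an SE, and with capacities a pure Nash equilibrium still exists \cite{capacitated}.
With both features, the two-agent game in Figure~\ref{fig:game} has no SE.
The main theorem of \cite{FG} says that such a failure can be arranged on a network if and only if the network is not a \emph{Series of Parallel Paths} (SPP).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
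\node[circle,draw] (s) at (0,0) {$s$};
\node[circle,draw] (v) at (3,0) {$v$};
\node[circle,draw] (t) at (6.5,0) {$t$};
\draw[->] (s) to[bend left=50] node[above] {$a$ $(4,1)$} (t);
\draw[->] (s) to node[below] {$b$ $(6,2)$} (v);
\draw[->] (v) to[bend left=15] node[above,pos=0.4] {$c$ $(0,1)$} (t);
\draw[->] (v) to[bend right=15] node[below,pos=0.4] {$d$ $(2,1)$} (t);
\end{tikzpicture}
\caption{\label{fig:game}The first example of \cite{FG}, with different costs. Labels are (cost, capacity).}
\end{figure}

\paragraph{Efficiency loss.}
In uncapacitated games an SE costs at most $H_n=1+\frac12+\dots+\frac1n$ times the optimum \cite{Albers,CostSharingSE}.
Capacities can break this bound, but Feldman and Geri showed that it survives in extension-parallel (EP) networks and their series compositions.

\subsection{Our Results}

\paragraph{Equilibrium existence.}
Our main result is a short, self-contained proof of the characterization \cite[Theorem~3.2]{FG} in its full generality, including networks with directed cycles.

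The larger saving is in the proof that non-SPP networks fail.
The original argument quotes the theorem that a network is series-parallel exactly when no Braess graph is embedded in it \cite{CongestionSE}.
From this it derives three forbidden networks, equips them using two different games, and carries the games through three embedding operations.
We use none of these steps.
We observe that the game of Figure~\ref{fig:game} depends only on which of its four edges each path uses, and we locate four such edges directly (Lemma~\ref{lem:obstruction}).
The same argument covers undirected networks.

For SPP networks we keep the greedy profile of \cite{FG}, as well as their idea of examining the first agent of a coalition.
Making that idea the induction hypothesis removes their case analysis.

\paragraph{Efficiency loss.}
We also reprove the $H_n$ bound \cite[Theorems~4.1 and~4.4]{FG}.
One exchange argument replaces the recursive algorithm and the path-augmentation lemma used there.
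This part is independent of the characterization.
We do not revisit the remaining efficiency bounds of \cite{FG}, or its results on asymmetric games.

\subsection{Related Work}
Fair cost sharing in connection games was introduced by Anshelevich et al.\ \cite{FairCostSharing}, and its strong equilibria were studied by Epstein, Feldman, and Mansour \cite{CostSharingSE} and by Albers \cite{Albers}.
Feldman and Ron \cite{capacitated} added capacities, and Hanaka, Hirose, and Ono \cite{HHO} later analyzed Nash equilibria of the capacitated game under more general sharing rules.
The closest work is \cite{FG}, which contains the only earlier proof of the characterization that we know of.
The theorems below are theirs, and so is the four-edge game.
Disabling unwanted edges with zero capacities is also taken from \cite{FG}, where the corresponding argument is credited to \cite{capacitated}.

Holzman and Law-Yone \cite{NonDecCongestionSE} and Holzman and Monderer \cite{CongestionSE} related network topology to strong equilibria in congestion games.
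Our Lemma~\ref{lem:obstruction} in effect allows edges to be contracted, which embeddings do not.
Directed minors of two-terminal networks are studied in general by Deligkas and Meir \cite{DM}.

The tree-like structure of the paths in an EP network, used in Section~\ref{sec:spoa}, goes back to \cite{NonDecCongestionSE}.
The exchange property that we derive from it is a form of the known strong base orderability of laminar matroids (see \cite{Brualdi,FifeOxley}), and the summation that follows is that of \cite{Albers,CostSharingSE}.
We prove everything that we use.

\section{Model and Preliminaries}
\subsection{Symmetric Capacitated Fair Cost-Sharing Connection Games}
A \emph{network} is a finite directed graph, possibly with parallel edges, with a source $s$ and a sink $t\ne s$, such that every node and edge lies on a simple $s$-$t$ path.
We call the simple $s$-$t$ paths \emph{routes}.

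A \emph{game} on a network specifies a number $n$ of agents, and gives each edge $e$ a cost $p_e\ge0$ and an integer capacity $c_e\ge0$.
A \emph{profile} $\bm{s}=(s_1,\dots,s_n)$ assigns a route to each agent.
Let $N_e(\bm{s})$ be the set of agents whose routes contain $e$.
The profile is \emph{feasible} if $|N_e(\bm{s})|\le c_e$ for all $e$, and then agent $j$ pays
\[
p_j(\bm{s})=\sum_{e\in s_j}\frac{p_e}{|N_e(\bm{s})|}.
\]
In an infeasible profile everyone pays $\infty$.
As in \cite{FG}, a game is required to have a feasible profile.

A profile is an SE if no nonempty set of agents can change their routes so that each of them pays strictly less.
An SE is always feasible, since otherwise all the agents would move to a feasible profile.
The \emph{social cost} $cost(\bm{s})$ is the sum of the payments.
For a feasible profile, this is the total cost of the edges used.
The \emph{strong price of anarchy} (SPoA) is the largest ratio between the social cost of an SE and the minimum social cost.

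\subsection{Graph Theoretic Preliminaries}
A node other than $s$ and $t$ is \emph{inner}.
We write $P[x,y]$ for the part of a path $P$ from $x$ to $y$.
Given two disjoint networks, the series composition $G_1\rightarrow G_2$ glues the sink of $G_1$ to the source of $G_2$.
The parallel composition $G_1\parallel G_2$ glues source to source and sink to sink.

\begin{definition}
A \emph{parallel-path} network is a parallel composition of one or more simple paths.
An \emph{SPP} network is a series composition of one or more parallel-path networks.
\end{definition}

\begin{definition}
The \emph{EP} networks are those built from single edges by parallel composition and by series composition with a single edge.
\end{definition}

\section{Existence of Strong Equilibria}
We begin with the only counterexample that we need.

\begin{example}\label{ex:game}
In the two-agent game of Figure~\ref{fig:game}, each of the routes $a$, $bc$, $bd$ contains its own edge of capacity $1$.
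So a profile is feasible exactly when the two routes differ.
Up to renaming the agents there are three such profiles, and each has a profitable deviation:
\begin{center}
\begin{tabular}{ccccl}
Profile & Payments & New profile & New payments & Who deviates\\
\hline
$(a,bd)$ & $(4,8)$ & $(a,bc)$ & $(4,6)$ & agent 2\\
$(a,bc)$ & $(4,6)$ & $(bc,bd)$ & $(3,5)$ & both agents\\
$(bc,bd)$ & $(3,5)$ & $(bc,a)$ & $(6,4)$ & agent 2
\end{tabular}
\end{center}
Hence the game has no SE.
\end{example}

\begin{theorem}[Feldman and Geri \cite{FG}]\label{thm:main}
Every game on a network $G$ has an SE if and only if $G$ is SPP.
\end{theorem}

The two directions are Theorems~\ref{thm:if} and~\ref{thm:onlyif}.

\begin{theorem}\label{thm:if}
Every game on an SPP network has an SE.
\end{theorem}

\begin{proof}
We construct a feasible profile $\bm{s}$ such that, for every agent $j$,
\begin{equation}\label{eq:priority}
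p_j(\bm{s}')\ge p_j(\bm{s})\quad\text{for every feasible $\bm{s}'$ that agrees with $\bm{s}$ on agents $1,\dots,j-1$.}
\end{equation}
Such a profile is an SE, because the lowest-numbered member of a deviating coalition cannot gain.
In a series composition, payments add up and feasibility is checked in each part separately, so concatenating profiles that satisfy \eqref{eq:priority} preserves \eqref{eq:priority}.
It therefore suffices to treat a parallel-path network.
We regard each of its paths as one edge, with the total cost and the least capacity of the path.

We use induction on $n$.
Among the edges of positive capacity, choose $e$ minimizing $p_e/\min\{c_e,n\}$, and assign it to the first $k=\min\{c_e,n\}$ agents.
No agent pays less than $p_e/k$ in any feasible profile, so \eqref{eq:priority} holds for $j\le k$.
If $k<n$, these agents fill $e$.
As long as they stay there, the other $n-k$ agents play a game on the remaining edges, whose capacities sum to at least $n-k$.
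The induction hypothesis gives them routes that satisfy \eqref{eq:priority} for $j>k$.
\end{proof}

For the converse, we look for four edges that behave like those of Figure~\ref{fig:game}.

\begin{definition}
An \emph{obstruction} in a network is a set $F$ of edges, together with four distinct edges $a,b,c,d\in F$, such that the routes contained in $F$ intersect $\{a,b,c,d\}$ in exactly the three sets $\{a\}$, $\{b,c\}$, $\{b,d\}$.
We call this intersection the \emph{type} of the route.
\end{definition}

\begin{lemma}\label{lem:obstruction}
Every non-SPP network $G$ has an obstruction.
\end{lemma}

\begin{proof}
We use induction on the number of edges.
Suppose first that an inner node $z$ lies on every route.
Let $G_1$ be the union of the paths $P[s,z]$, and $G_2$ the union of the paths $P[z,t]$, over all routes $P$.
These two networks cover $G$.
They share only $z$: a node $w\ne z$ on both $P[s,z]$ and $Q[z,t]$ would give a walk $P[s,w]\,Q[w,t]$, and hence a route, that avoids $z$.
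So $G=G_1\rightarrow G_2$, and one of the two parts is not SPP.
That part has an obstruction by induction, and adding all the edges of the other part to $F$ gives an obstruction in $G$.
From now on, assume that every inner node is avoided by some route.

\emph{Two routes that start together.}
Since $G$ is the union of its routes and is not a parallel-path network, two distinct routes $X,Y$ share an inner node.
Let $w$ be the first inner node of $X$ that lies on $Y$.
Then $X[s,w]\,Y[w,t]$ is a route.
It has the first edge of $X$ and the last edge of $Y$, and it differs from at least one of them.
So two distinct routes $P,Q$ have the same first edge or the same last edge.
Reversing all edges and exchanging $s$ with $t$ preserves obstructions, so we may assume that they have the same first edge.

\emph{The four edges.}
The longest common initial segment of $P$ and $Q$ ends at an inner node $v$.
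Let $b$ be the last edge of this segment, and let $c\ne d$ be the edges by which $P$ and $Q$ leave $v$.
Let $A$ be the set of nodes that precede $v$ on the segment, and $B$ the set of nodes that follow $v$ on $P$ or on $Q$.
As $P$ and $Q$ are simple, the sets $A$, $\{v\}$, $B$ are disjoint, with $s\in A$ and $t\in B$.
Take a route that avoids $v$.
Let $y$ be its first node in $B$, let $x$ be its last node in $A$ before $y$, and let $R$ be its part from $x$ to $y$.
Let $a$ be the last edge of $R$, and let $F$ consist of the edges of $P$, $Q$ and $R$.

Let $A'$ be $A$ together with the nodes of $R$ other than $y$.
Every edge of $F$ lies inside $A'$ or inside $B$, with four exceptions:
\begin{equation}\label{eq:cross}
a\text{ goes from $A'$ to $B$},\qquad b\text{ goes from $A'$ to $v$},\qquad c\text{ and }d\text{ go from $v$ to $B$}.
\end{equation}
Hence every route in $F$ has type $\{a\}$, $\{b,c\}$ or $\{b,d\}$.
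The routes $P$ and $Q$ have the last two types.
For the first type, follow $P$ to $x$, then $R$ to $y$, and then $P$ or $Q$ to $t$.
\end{proof}

\begin{theorem}\label{thm:onlyif}
Every non-SPP network has a two-agent game with no SE.
\end{theorem}

\begin{proof}
Take an obstruction, and give $a,b,c,d$ the costs and capacities of Figure~\ref{fig:game}.
Give all other edges cost $0$, with capacity $2$ inside $F$ and capacity $0$ outside $F$.
A profile is feasible exactly when its two routes lie in $F$ and have different types, and the payments depend only on the types.
All three types occur, so the game has a feasible profile, and the deviations in Example~\ref{ex:game} rule out every feasible profile.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The Braess graph, with edges $su$, $sw$, $uw$, $ut$, $wt$, is itself an obstruction: take $a=sw$, $b=su$, $c=ut$, $d=uw$.
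This is why it needs no game of its own.
\end{remark}

\section{Strong Price of Anarchy}\label{sec:spoa}
The next theorem covers both EP and SPP networks.

\begin{theorem}[Feldman and Geri \cite{FG}]\label{thm:spoa}
On a series composition of EP networks, every game that has an SE satisfies $SPoA\le H_n$.
The bound is attained on parallel edges.
\end{theorem}

As in \cite{FG}, the point is to let any coalition switch to its part of an optimal profile without violating a capacity.
We achieve this by matching the optimal routes to the agents with the largest possible overlap.

\begin{lemma}\label{lem:nested}
Let $\bm{s},\bm{s}^*$ be profiles of $n$ agents in an EP network.
The routes of $\bm{s}^*$ can be permuted among the agents so that, for every edge $e$, one of $N_e(\bm{s})$ and $N_e(\bm{s}^*)$ contains the other.
\end{lemma}

\begin{proof}
View routes as sets of edges, and let $\mathcal{R}_e$ be the set of routes through $e$.
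Any two of the sets $\mathcal{R}_e$ are disjoint or nested.
This follows by induction: a parallel composition puts two such families on disjoint sets of routes, and a series composition with an edge adds the set of all routes.

Choose the permutation that maximizes $\sum_j|s_j\cap s^*_j|$.
If the claim fails for $e$, there are agents $i,j$ with $e\in s_i\setminus s^*_i$ and $e\in s^*_j\setminus s_j$.
Put $U=s_i\cap s^*_i$ and $W=s_j\cap s^*_j$.
For $f\in U\cup W$, the set $\mathcal{R}_f$ contains a route through $e$ and a route avoiding $e$.
So $\mathcal{R}_f\supseteq\mathcal{R}_e$, and $f$ lies on both $s_i$ and $s^*_j$.
Thus $s_i\cap s^*_j$ contains $U\cup W$ as well as the additional edge $e$, while $s_j\cap s^*_i$ contains $U\cap W$.
Exchanging $s^*_i$ and $s^*_j$ therefore increases the sum, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spoa}]
Let $\bm{s}$ be an SE and $\bm{s}^*$ an optimal profile.
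Apply Lemma~\ref{lem:nested} in each EP part separately.
This changes no edge load, so $\bm{s}^*$ remains feasible and optimal.
Suppose that a nonempty coalition $C$ switches to its routes in $\bm{s}^*$.
The users of an edge $e$ then lie in the larger of $N_e(\bm{s})$ and $N_e(\bm{s}^*)$, so the new profile is feasible.
Some $j\in C$ does not gain, and hence
\[
p_j(\bm{s})\le\sum_{e\in s^*_j}\frac{p_e}{|N_e(\bm{s}^*)\cap C|}.
\]
Start with $C=\{1,\dots,n\}$, repeatedly remove such an agent, and add up the $n$ inequalities.
An edge with $m\ge1$ users in $\bm{s}^*$ contributes $p_e(\frac1m+\dots+\frac12+1)$ to the right-hand side.
So $cost(\bm{s})\le H_n\cdot cost(\bm{s}^*)$.

For tightness we adapt the example of \cite{capacitated}.
Take parallel edges $e_0,\dots,e_n$, where $e_0$ has cost $1$ and capacity $n$, and $e_i$ has cost $1/i$ and capacity $1$ for $i\ge1$.
Put agent $i$ on $e_i$.
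If $i$ is the highest-numbered member of a coalition, then the edges cheaper than $e_i$ are held by nonmembers, and at most $i$ agents can move to $e_0$.
So $i$ cannot gain, and the profile is an SE.
It costs $H_n$, whereas putting everyone on $e_0$ costs $1$.
\end{proof}

\section{Extensions}
\subsection{Undirected Graphs}
Feldman and Geri extend their results to undirected networks, where their proof of the characterization draws on Milchtaich's description of undirected series-parallel networks \cite{Milchtaich}.
With routes defined as simple undirected $s$-$t$ paths, the proofs above need only one change.

The edges in \eqref{eq:cross} can now be crossed in either direction.
A route in $F$ crosses the boundary of $A'$ an odd number of times, so it uses exactly one of $a$ and $b$.
It also uses either none or two of the edges $b,c,d$ at $v$.
The only new possibility is therefore the type $\{a,c,d\}$, which we allow in the definition of an obstruction.
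In the game of Theorem~\ref{thm:onlyif}, a route of this type fills all three edges of capacity $1$ and leaves no route for the other agent.
It thus appears in no feasible profile, and the proof is unaffected.
Hence Theorems~\ref{thm:main} and~\ref{thm:spoa} hold for undirected networks as well.

\end{document}
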